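\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\bu{{\bf u}}
\def\bd{{\bf d}}
\def\bq{{\bf q}}
\def\bw{{\bf w}}
\def\be{{\bf e}}
\def\bt{{\bf t}}
\def\bU{{\bf U}}
\def\bW{{\bf W}}
\def\bX{{\bf X}}
\def\bY{{\bf Y}}
\def\bN{{\bf N}}
\def\cS{{\cal S}}
\def\cT{{\cal T}}
\def\cE{{\cal E}}
\def\cK{{\cal K}}
\def\cZ{{\cal Z}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Partial regularity of the interface in a fluid-multi-layered-structure interaction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the 2D Navier-Stokes equations in a periodic channel whose moving wall has a thin layer, governed by the wave equation, and a thick layer, governed by linear elasticity. The wall has neither bending rigidity nor viscosity. The energy controls the interface only in $H^1$, half a derivative below the scaling of the problem, so the fluid domain need not be Lipschitz. We prove that for every Leray-Hopf solution, with arbitrary finite-energy data, the interface is a $C^{1,1/8}$ curve at almost every time before contact. If the pressure data and the initial state of the thick layer are slightly better than the energy requires, the interface is $C^{1,\alpha}$ in space and time outside a closed set of times of measure zero. We also construct Leray-Hopf solutions. The proof combines a dyadic estimate valid for all weak solutions with an $\varepsilon$-regularity theorem whose smallness threshold does not depend on the slope of the interface.
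\end{abstract}

\section{Introduction}
\subsection{Problem definition}
We study the fluid-structure interaction (FSI) model of Muha and \v{C}ani\'c \cite{MC}, posed in a periodic channel. Let $\T=\R/2\pi\mathbb Z$. At time $t$ the fluid fills
$$\Omega(t)=\{(x,y)\in\T\times\R:\ 0<y<h(t,x)\},$$
and the thick layer has the reference domain $\Omega_S=\T\times(1,2)$. As in \cite{MC}, all physical constants are set to $1$. The unknowns satisfy
\begin{align}
&{\bf FLUID:}&&\bu_t+\bu\cdot\nabla\bu=\nabla\cdot\boldsymbol\sigma+P(t)\be_1,\quad\nabla\cdot\bu=0&&\text{in }\Omega(t),\label{NS}\\
&{\bf THIN\ LAYER:}&&h_{tt}-h_{xx}=-\boldsymbol\sigma(-h_x,1)^\tau\cdot\be_2+F&&\text{on }\T,\label{wave}\\
&{\bf THICK\ LAYER:}&&\bd_{tt}=\nabla\cdot{\bf S}(\bd)&&\text{in }\Omega_S.\label{lame}
\end{align}
Here $\boldsymbol\sigma=-p{\bf I}+2{\bf D}(\bu)$, ${\bf S}(\bd)=2{\bf D}(\bd)+(\nabla\cdot\bd){\bf I}$, and ${\bf D}$ is the symmetrized gradient. In the dynamic coupling condition \eqref{wave}, $\boldsymbol\sigma$ is evaluated at $y=h$, and $F={\bf S}(\bd)\be_2\cdot\be_2|_{y=1}$ is the force exerted by the thick layer. The pressure drop per unit length, $P\in L^2_{loc}[0,\infty)$, replaces the inlet and outlet data of \cite{MC}. With $v=h_t$, the {\bf kinematic coupling} and the {\bf boundary conditions} are
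\begin{equation}\label{BC}
\begin{gathered}
\bu(t,x,h(t,x))=v\be_2,\qquad \bd(t,x,1)=(h-1)\be_2,\\
u_2=\partial_yu_1=0\ \text{ on }y=0,\qquad {\bf S}(\bd)\be_2=0\ \text{ on }y=2 .
\end{gathered}
\end{equation}
The {\bf initial data} for $(\bu,h,v,\bd,\bd_t)$ have finite energy:
\begin{equation}\label{IC}
\bu_0\in L^2,\quad 0<h_0\in H^1(\T),\quad v_0\in L^2,\quad \bd_0\in H^1,\quad \bd_1\in L^2 .
\end{equation}
We assume that $\bd_0=(h_0-1)\be_2$ on $y=1$, and that $\bu_0$, extended by $v_0\be_2$ above the interface, is divergence-free with zero normal trace on $y=0$.

\subsection{Motivation}
The model was proposed for blood flow in arteries with layered walls. A main observation of \cite{MC} is that the thin layer regularizes the problem: it puts the interface in $H^1\subset C^{0,1/2}$. This leaves open whether the interface of a weak solution is ever Lipschitz, and whether the evolution smooths it.

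The obstacle is scaling. At small scales the fluid inertia and the thick layer are of lower order. The remaining system is invariant under $h\mapsto\lambda^{-1}h(\lambda t,\lambda x)$, $\bu\mapsto\bu(\lambda t,\lambda x,\lambda y)$, so the critical regularity of $h$ is Lipschitz, or $H^{3/2}$. The energy is therefore supercritical, although the fluid is two-dimensional. Even the dissipation at a fixed time is only critical, as it is for the Navier-Stokes equations in four dimensions.

We show that the interface is nevertheless regular at almost all times (Theorem~\ref{main}). This is a counterpart, for the free boundary, of Leray's structure theorem \cite{Leray}.

\subsection{Literature review}
Weak solutions for plates were constructed in \cite{CDEG,Gr}, and for the present model in \cite{MC}. With bending rigidity, the energy controls the slope of a 1D interface, and the 2D theory is well developed. Grandmont and Hillairet \cite{GH} obtained global strong solutions for a damped beam; see \cite{Breit} for shells. Schwarzacher and Su \cite{SSu} treated the undamped beam up to contact, and Liu \cite{Liu} recently excluded contact. For the undamped wave equation, Grandmont, Hillairet and Lequeurre \cite{GHL} proved local existence of strong solutions for regular data. For layered walls, Muha \cite{Muha} established the regularizing effect of a point mass in a linear 1D model, and strong periodic solutions with structural damping were found in \cite{BMR}. Muha and Schwarzacher \cite{MS} gained a fraction of a derivative for weak solutions with a nonlinear Koiter shell. We know of no earlier result giving a Lipschitz interface for large weak solutions of \eqref{NS}-\eqref{IC}, with or without the thick layer.

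Our proof has two parts. In Section~\ref{sec:dyadic} we find a sequence of scales at which the interface is, at most times, nearly straight. Its slope at those scales may be large, and we have no smallness to compensate for any power of it. In Sections~\ref{sec:stokes}--\ref{sec:main} we show that flatness then improves at all finer scales, with leading constants independent of the slope.

Several tools are borrowed. Hidden regularity comes from \cite{LLT}; see \cite{FM} for elasticity with mixed boundary conditions. The vertical dilation of test functions is from \cite{CDEG}, and testing with high frequencies of the displacement is in the spirit of \cite{MS}. We use the complex form of the Stokes equations \cite{Mus} and Rellich identities as in \cite{FKV}. The Hilbert-Schmidt bound for the Cauchy kernel is familiar from the theory of Weil-Petersson curves \cite{TT}. Relative energies were used for FSI in \cite{SSr}, and $\varepsilon$-regularity was derived from weak-strong comparison in \cite{ABP}.

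\section{The energy of the coupled problem}
We write $\|\cdot\|$ for the $L^2$ norm over the natural spatial domain and $\langle\cdot,\cdot\rangle$ for the product in $L^2(\T)$. Set
\begin{gather*}
E_F=\tfrac12\big(\|\bu\|^2+\|v\|^2+\|h_x\|^2\big),\qquad D=\|\nabla\bu\|^2,\\
E_S=\tfrac12\big(\|\bd_t\|^2+2\|{\bf D}(\bd)\|^2+\|\nabla\cdot\bd\|^2\big),\qquad E=E_F+E_S.
\end{gather*}
Because the interface moves vertically, $D=2\|{\bf D}(\bu)\|^2$, and the viscous term can be written with the full gradient \cite{CDEG,MC}. The energy inequality reads
\begin{equation}\label{EI}
E(t)+\int_s^tD\le E(s)+\int_s^tP\int_{\Omega}u_1 .
\end{equation}
The next lemma allows us to treat the thick layer as a force.

\begin{lemma}\label{thick}
Let $\eta\in H^1((0,T)\times\T)$. Problem \eqref{lame}, with $\bd=\eta\be_2$ on $y=1$, zero traction on $y=2$, and compatible data in $H^1\times L^2$, has a unique finite-energy solution. It is continuous in time in the energy norm, and
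\begin{equation}\label{hidden}
\int_0^T\|F\|^2+\sup_{[0,T]}E_S\le C_T\Big(E_S(0)+\int_0^T\|\eta_t\|^2+\|\eta_x\|^2\Big),\qquad
\frac{dE_S}{dt}=-\langle F,\eta_t\rangle .
\end{equation}
\end{lemma}
\begin{proof}
We follow \cite{LLT}. For regular solutions, multiplication by $\bd_t$ gives the identity. Let $W(\nabla\bd)=\frac12{\bf S}(\bd):\nabla\bd$. Multiplication by $(2-y)\bd_y$ and Korn's inequality give
$$\Big|\int_0^T\!\!\int_{y=1}\tfrac12|\bd_t|^2+W(\bd_y\otimes\be_2)-W(\bd_x\otimes\be_1)\Big|\le C_T\sup E_S .$$
Since $W(\bd_y\otimes\be_2)\ge c|\bd_y|^2$, we get $\int\|F\|^2\le C_T(\sup E_S+\int\|\eta_x\|^2)$. Together with the identity, this proves the estimate. General data are limits of regular compatible data. Uniqueness is that of the problem with homogeneous boundary conditions.
\end{proof}

\section{Weak solutions}
\subsection{Definition and notation}
A {\sl test pair} $(\bq,\zeta)$ consists of smooth functions $\bq(t,x,y)$ and $\zeta(t,x)$ such that $\nabla\cdot\bq=0$, $q_2=0$ on $y=0$, and $\bq=\zeta\be_2$ in a neighborhood of the interface.

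\begin{definition}
A triple $(\bu,h,\bd)$ is a weak solution on $[0,T_*)$ if the following hold for every $T<T_*$.
\begin{enumerate}
\item $h$ and $\bd$ belong to $L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)$, $h>0$ on $[0,T]\times\T$, and $E\in L^\infty(0,T)$, $D\in L^1(0,T)$.
\item $\nabla\cdot\bu=0$, $u_2=0$ on $y=0$, and $\bu\to v\be_2$ as $y\uparrow h(t,x)$ for a.e.\ $(t,x)$.
\item $\bd$ is the solution from Lemma~\ref{thick} with $\eta=h-1$ and data $(\bd_0,\bd_1)$.
\item $h(0)=h_0$, and for every test pair, with initial values $\bu_0$ and $v_0$,
\begin{equation}\label{WF}
\begin{split}
\frac d{dt}\Big(\int_\Omega\bu\cdot\bq+\langle v,\zeta\rangle\Big)={}&\int_\Omega\big(\bu\cdot\bq_t+\bu\otimes\bu:\nabla\bq-\nabla\bu:\nabla\bq+Pq_1\big)\\
&+\langle v,\zeta_t\rangle-\langle h_x,\zeta_x\rangle+\langle F,\zeta\rangle .
\end{split}
\end{equation}
\end{enumerate}
It is a Leray-Hopf solution if \eqref{EI} holds for $s=0$ and for a.e.\ $s>0$, and for a.e.\ $t>s$.
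\end{definition}

By Lemma~\ref{thick}, items 3 and 4 follow from the usual weak formulation, in which all three equations are tested together.

From now on we fix a weak solution and $T<T_*$. The energy bound gives $h\in C^{0,1/2}([0,T]\times\T)$, and $m\le h\le M$ for some $m>0$. The notation $A\lesssim B$ allows constants that depend on $T$, $m$, $M$, the energy bounds and $\|P\|_{L^2(0,T)}$. We put
$$G=\|F\|^2+P^2\in L^1(0,T),\qquad \bX=(v,h_x).$$
Let $\cT$ be the set of Lebesgue points of $t\mapsto(1_\Omega\bu,\bX)\in L^2$ at which $D<\infty$ and item 2 holds. It has full measure. Identity \eqref{WF} can be integrated between any two times of $\cT$. So can, for Leray-Hopf solutions, the inequality
\begin{equation}\label{EIF}
\frac{dE_F}{dt}+D\le\langle F,v\rangle+P\int_\Omega u_1 ,
\end{equation}
which follows from \eqref{EI} and \eqref{hidden}. By mollification, \eqref{WF} also holds when $\bq\in H^1_tL^2\cap L^2_tH^1$ and $\zeta\in H^1_tH^2$, provided $\bq=\zeta\be_2$ near the interface.

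Let $\Pi_k$ be the Fourier projection onto $2^{k-1}<|\xi|\le2^k$, and $\Pi_0$ the projection onto $|\xi|\le1$. Define $\Pi_{\le k}$ and $\Pi_{>k}$ accordingly. The scale-invariant quantities in the proof are
\begin{equation}\label{rho}
\rho_k=2^{k/2}\|\Pi_k\bX\|,\qquad a_k=2^k\|\Pi_{>k}\bX\|^2,\qquad b_k=\sum_{j\le k}2^{j-k}\rho_j^2 .
\end{equation}
Note that $\|\Pi_k\bX\|_\infty\lesssim\rho_k$, $\rho_{k+1}^2\le2a_k$ and $a_{k+1}\le2a_k$.

\subsection{Traces and translations}
Let $t\in\cT$. Integration along vertical lines gives $\|\bu(\cdot,h-\eta)\|\lesssim D^{1/2}$ for $0\le\eta<m$. We also have the Gauss formula
\begin{equation}\label{gauss}
\int_\Omega\bu\cdot\nabla f=\langle v,f(\cdot,h)\rangle
\end{equation}
for smooth $f$, for $f=|\bq|^2$, and for $f=\bu\cdot\bq$. To see this for bounded $f$, test $\nabla\cdot\bu=0$ with $f\min\{1,(h-y)/\epsilon\}$. The term containing $h_x$ vanishes as $\epsilon\to0$, because $\|u_1(\cdot,h-\eta)\|\to0$ as $\eta\to0$. Unbounded $f$ are handled by truncation. In particular,
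\begin{equation}\label{conv}
\int_\Omega\bu\otimes\bu:\nabla\bq=\langle v^2,\zeta\rangle-\int_\Omega(\bu\cdot\nabla\bu)\cdot\bq .
\end{equation}
Let $\bar\bu$ be the extension of $\bu$ by $v\be_2$ to $\T\times(0,M+1)$. By \eqref{gauss} it is divergence-free. Thus $\bar\bu=\nabla^\perp\psi:=(\psi_y,-\psi_x)$ with $\psi=0$ on $y=0$. Above the interface $\psi=Q(t,x)$, where $Q_x=-v$.

We measure the dissipation near the interface by
$$A_t(\delta)=\delta D^{1/2}+\int_0^\delta\|\nabla\bu(\cdot,h-\eta)\|\,d\eta\lesssim\delta^{1/2}D^{1/2}\qquad(\delta<m).$$

\begin{lemma}\label{trace}
Let $0<s\le\delta<m/5$, and suppose $|h(t,x)-h(t,x')|\le\delta$ for $|x-x'|\le s$. Then $\|v(\cdot+s)-v\|\lesssim A_t(4\delta)$. Consequently $\|v\|_{L^3}\lesssim D^{1/2}$, and for small $s$
$$\|v(\cdot+s)-v\|+\|\bar\bu(\cdot+s,\cdot)-\bar\bu\|\lesssim s^{1/4}D^{1/2}.$$
\end{lemma}
\begin{proof}
Join the interface points over $x$ and $x+s$ by two vertical segments and a horizontal segment at height $h(x)-\eta$, where $2\delta<\eta<3\delta$. The path stays in the fluid, at depth less than $4\delta$. Integrate $\nabla u_2$ along it and average over $\eta$. By Minkowski's inequality the vertical parts contribute at most $2A_t(4\delta)$ in $L^2_x$, and the horizontal part at most $(s/\delta)A_t(4\delta)$.

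We may always take $\delta=Cs^{1/2}$. This gives the bound for $v$, and hence $\|\Pi_kv\|_{L^3}\lesssim2^{k/6-k/4}D^{1/2}$, which is summable. For $\bar\bu$, integrate horizontally where $y<h-\delta$, and compare with $v\be_2$ elsewhere.
\end{proof}

\begin{lemma}\label{shift}
There is an absolute $c>0$ such that
$$\int_0^{T-\sigma}\|\bar\bu(t+\sigma)-\bar\bu(t)\|^2+\|v(t+\sigma)-v(t)\|^2\,dt\lesssim\sigma^c.$$
\end{lemma}
\begin{proof}
Write $\Delta f=f(t+\sigma)-f(t)$, and let $\sigma\le\delta^3$ with $\delta$ small. Extend $\psi$ oddly to $y<0$. Let $\Phi$ be the mollification at scale $\delta^3$ of $(\Delta\psi)(x,(1+\delta)y)$. Since $h\in C^{0,1/2}$, the function $\Phi$ depends only on $x$ near the interface, throughout $[t,t+\sigma]$. So $\bq=\nabla^\perp\Phi$ and the corresponding $\zeta$ form a test pair, with $\|\bq\|_{C^3}\lesssim\delta^{-C}$. By Lemma~\ref{trace} and the bound on $\partial_y\bar\bu$,
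$$\|\bq-\Delta\bar\bu\|+\|\zeta-\Delta v\|\lesssim\delta^{1/2}\big(D(t)^{1/2}+D(t+\sigma)^{1/2}\big).$$
Integrate \eqref{WF} over $[t,t+\sigma]$. The domains $\Omega(t)$ and $\Omega(t+\sigma)$ differ by a set of measure $O(\sigma)$, so
$$\int_{\Omega(t)}|\Delta\bar\bu|^2+\|\Delta v\|^2\lesssim\delta^{-C}\sigma^{1/2}+\delta^{1/2}\big(D(t)^{1/2}+D(t+\sigma)^{1/2}\big).$$
Outside $\Omega(t)$, the difference $\Delta\bar\bu-\Delta v\,\be_2$ has $L^2$ norm $\lesssim\sigma^{1/2}D(t+\sigma)^{1/2}$. Integrate in $t$ and take $\delta$ to be a small power of $\sigma$.
\end{proof}

\section{Uniform estimates for the interface}\label{sec:dyadic}
The estimates in this section do not use the energy inequality.

\subsection{The dyadic estimate}
Split $[0,T]$ into $2^k$ equal intervals. For $t$ in one such interval $I$, set
$$\delta_k(t)=2^{-k}+\sup\big\{|h(t',x')-h(t'',x'')|:\ t',t''\in I,\ |x'-x''|\le2^{-k}\big\}\lesssim2^{-k/2}.$$

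\begin{lemma}\label{onescale}
For all sufficiently large $k$,
$$\int_0^T\rho_k\,dt\lesssim2^{k/2}\int_0^TA_t(4\delta_k(t))\,dt+2^{-k/4}.$$
\end{lemma}
\begin{proof}
Work on one interval $I$ and write $\delta=\delta_k$. Lemma~\ref{trace} with $s=2^{-k}$ gives $\|\Pi_kv\|\lesssim A_t(4\delta)$. Choose $0\le\phi\in C_c^\infty(I)$ with $\int\phi=1$ and $|\phi^{(i)}|\lesssim2^{(i+1)k}$, and put $\bar h=\int\phi h\,dt$. Then
$$\int_I\|\Pi_k(h-\bar h)_x\|\lesssim\int_I\|\Pi_kv\|.$$
It remains to estimate $\Pi_k\bar h_x$.

Let $g$ be a mollification at scale $2^{-k}$ of $h(t_0,\cdot)$, for some $t_0\in I$. Then $|g-h|\le\delta$ on $I\times\T$, and $|g^{(i)}|\lesssim2^{ik}\delta$ for $i\ge1$. Given $\zeta=\Pi_k\zeta$ with $\|\zeta\|=1$, let $B$ be the mean-zero primitive of $-\zeta$, and set
$$\bq=\nabla^\perp\big(B(x)\chi((y-g)/\delta)\big),$$
where $\chi=1$ on $[-2,\infty)$ and $\chi=0$ on $(-\infty,-3]$. This field equals $\zeta\be_2$ near the interface and vanishes at depths greater than $4\delta$. Moreover,
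$$\big\|\sup_y|\bq|\big\|\lesssim1,\qquad\|\bq\|_\infty\lesssim2^{k/2},\qquad\big\|\sup_y|\nabla\bq|\big\|\lesssim2^k .$$
Therefore
\begin{gather*}
\Big|\int_\Omega\bu\cdot\bq\Big|\lesssim\delta D^{1/2},\qquad\Big|\int_\Omega\nabla\bu:\nabla\bq\Big|\lesssim2^kA_t(4\delta),\\
\Big|\int_\Omega\bu\otimes\bu:\nabla\bq\Big|\lesssim\big(2^{k/6}+2^{k/2}\delta^{1/2}\big)D\lesssim2^{k/4}D,
\end{gather*}
where we used \eqref{conv} and $\|v\|_{L^3}^2\lesssim D$. Test \eqref{WF} with $(\phi\bq,\phi\zeta)$ and take the supremum over $\zeta$:
$$2^k\|\Pi_k\bar h_x\|\lesssim2^{2k}\int_IA_t(4\delta)+2^k\int_I\big(2^{k/4}D+G^{1/2}\big).$$
Multiply by $2^{-3k/2}$ and sum over the intervals $I$.
\end{proof}

\begin{proposition}\label{sum}
Let $\cS(n)=\sum_{j\le n}\int_0^T\rho_j\,dt$. Then $\sum_i2^{-i}\cS(2^i)<\infty$.
\end{proposition}
\begin{proof}
For any $J$ we have $\|\Pi_{>J}h\|_\infty\lesssim2^{-J/2}$. The part of $\delta_k$ due to $\Pi_{\le J}h$ is bounded by $C\int_I\sum_{j\le J}\rho_j\,dt$. Summing over $I$ gives
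\begin{equation}\label{delta}
\int_0^T2^k\delta_k\,dt\lesssim1+\cS(J)+2^{k-J/2}.
\end{equation}
Fix a large $n$. For $n/2<k\le n$ let $\tilde\delta_k=\max_{k\le j\le n}2^{(j-k)/2}\delta_j$. Then
$$\tilde\delta_k\ge\sqrt2\,\tilde\delta_{k+1},\qquad2^{-n}\le\tilde\delta_k\lesssim2^{-n/4},\qquad\int_0^T2^k\tilde\delta_k\lesssim1+\cS(J)+2^{n-J/2}.$$
Since $A_t$ is increasing,
$$\int_0^T\sum_{n/2<k\le n}\frac{A_t(4\tilde\delta_k)^2}{\tilde\delta_k}\,dt\lesssim\theta(n)^2:=\int_0^T\int_{2^{-n}}^{C2^{-n/4}}\frac{A_t(\delta)^2}{\delta^2}\,d\delta\,dt .$$
Hardy's inequality shows that $\theta$ is bounded. It also gives $\sum_i\theta(2^i)^2<\infty$, because the ranges of $\delta$ have bounded overlap. By Lemma~\ref{onescale} and the Cauchy-Schwarz inequality,
\begin{equation}\label{block}
\cS(n)-\cS(n/2)\lesssim\theta(n)\,n^{1/2}\big(1+\cS(J)+2^{n-J/2}\big)^{1/2}+2^{-n/8}.
\end{equation}
Summing this over $n,n/2,n/4,\dots$, we obtain
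\begin{equation}\label{crude}
\cS(n)\lesssim n^{1/2}\big(1+\cS(J)+2^{n-J/2}\big)^{1/2}.
\end{equation}
We now improve the growth of $\cS$ in three steps.

Let $\beta=\limsup n^{-1}\log_2(1+\cS(n))$. The energy bound gives $\beta\le1/2$. Taking $J=\lceil n/(\beta+1/2)\rceil$ in \eqref{crude} gives $\beta\le\beta/(2\beta+1)$. Hence $\beta=0$.

Next put $z_i=2^{-i}\cS(2^i)$ and take $J=2n$. Then $1+z_i\le C(1+z_{i+1})^{1/2}$, and so $1+z_i\le C^2(1+z_{i+l})^{2^{-l}}$ for all $l$. Since $\beta=0$, letting $l\to\infty$ shows that $(z_i)$ is bounded.

Finally, \eqref{block} with $J=2n$ and Young's inequality give
$$z_i\le\tfrac12z_{i-1}+\tfrac14z_{i+1}+C\theta(2^i)^2+C2^{-i}.$$
Sum over a finite range of $i$ and use the boundedness of $(z_i)$.
\end{proof}

In particular $\cS(n)=o(n)$ and $\liminf_i\,iz_i=0$. The second fact provides one spare logarithm, which we now use. For a fixed exponent $\nu$ let $r_n=n^\nu2^{-n}$, and set
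$$\Theta_n=\sum_{j\le n}\min\{1,(r_n2^j)^{1/2}\}\rho_j+\sum_{j>n}2^{(n-j)/2}\rho_j .$$

\begin{corollary}\label{good}
For $\varepsilon>0$, let ${\cal G}_n$ be the set of $t\in\cT$ at which
$$D\le n,\qquad\sum_{j\le n}\rho_j\le n,\qquad\Theta_n\le\varepsilon^2 .$$
Then $\liminf_{n\to\infty}|(0,T)\setminus{\cal G}_n|=0$.
\end{corollary}
\begin{proof}
The first two conditions fail on sets of measure $o(1)$. The weight of $\rho_j$ in $\Theta_n$ is at most $\min\{1,n^{\nu/2}2^{-|j-n|/2}\}$. Its sum over $N<n\le2N$ is $O(\log N)$, and is $O(2^{-j/4})$ if $j>4N$. Hence
$$\frac1N\sum_{N<n\le2N}\int_0^T\Theta_n\,dt\le C_\nu\frac{\log N}{N}\,\cS(4N)+o(1).$$
The right-hand side tends to zero along a subsequence of $N=2^i$. Apply Chebyshev's inequality.
\end{proof}

\begin{corollary}\label{Fq}
If $\nabla\bd_0,\bd_1\in H^s(\Omega_S)$ for some $s>0$, then $F\in L^q(0,T;L^2(\T))$ for some $q>2$ depending only on $s$.
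\end{corollary}
\begin{proof}
We may assume $s<1/2$. Below, $c>0$ depends only on $s$. The bound $\int\rho_k\lesssim k$ and the energy bound give $\|\Pi_{>k}h_x\|_{L^2L^2}\lesssim2^{-k/5}$. Since $h_t\in L^2L^2$, it follows that $\|h_x(\cdot+\sigma)-h_x\|_{L^2L^2}\lesssim\sigma^c$. Lemma~\ref{shift} gives the same bound for $v$.

Let $\bY=(\bd_t,\sqrt2{\bf D}(\bd),\nabla\cdot\bd)$. It is bounded in $L^2$ and Lipschitz in time in $H^{-1}$, hence H\"older in time in $H^{-s}$. By \eqref{hidden},
$$\|\bY(\sigma)-\bY(0)\|^2=2\big(E_S(\sigma)-E_S(0)\big)-2\big(\bY(\sigma)-\bY(0),\bY(0)\big)_{L^2}\le C\sigma^c .$$
Apply Lemma~\ref{thick} to $\bd(\cdot+\sigma)-\bd$. We obtain $\|F(\cdot+\sigma)-F\|_{L^2L^2}\le C\sigma^c$, and the Sobolev embedding in time finishes the proof.
\end{proof}

\subsection{Existence of Leray-Hopf solutions}
The energy inequality in \cite{MC} starts only from $s=0$. Lemma~\ref{onescale} supplies the compactness needed for the other starting times.

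\begin{theorem}\label{exist}
For all data \eqref{IC} there is a Leray-Hopf solution on $[0,T_*)$, where either $T_*=\infty$ or $\min_xh(t,x)\to0$ as $t\to T_*$.
\end{theorem}
\begin{proof}
Fix $N$. Consider smooth functions $\hat\psi(x,\eta)$ on $\T\times[0,1]$ such that $\hat\psi(\cdot,0)=0$, $\hat\psi_\eta(\cdot,1)=0$ and $\Pi_{>N}\hat\psi(\cdot,1)=0$. Take increasing finite-dimensional spaces of such functions whose union is dense among them in $H^2$. In one of these spaces we seek $\hat\psi(t)$, and we set
$$\bu=\nabla^\perp\big[\hat\psi(t,x,y/h)\big],\qquad h_t=-\hat\psi_x(t,\cdot,1).$$
The initial data for $h$, $\bd$ and $\bd_t$ are projected by $\Pi_{\le N}$. Those for $(\bu,v)$ are approximated in $L^2$ by the smoothing in Lemma~\ref{shift}, followed by projection.

We impose \eqref{WF} for test functions of the same form as $\bu$. This is a system of ordinary differential equations with the causal term $F$, which is Lipschitz in $h$ by \eqref{hidden}. It is solved locally by contraction. Testing with the solution gives equality in \eqref{EI}, so the solution exists until $\min h=1/N$.

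Take any test pair with $\Pi_{>N}\zeta=0$ and $\|\bq\|_{C^3}\le1$, the norm being in space and time. Pulled back by $y=\eta h$, its stream function and the time derivative of that function lie in a compact subset of $H^2$ that depends only on $N$. Choosing the dimension large, we can therefore ensure that the integrated form of \eqref{WF} holds on $[0,N]$, up to the stopping time, with an error at most $2^{-N^2}\|\bq\|_{C^3}$. Call the resulting solution $(\bu^N,h^N,\bd^N)$.

Along a subsequence $h^N\to h$ locally uniformly. Let $T_*$ be the first time at which $\min h=0$, or $T_*=\infty$ if there is none, and let $T<T_*$. Lemma~\ref{trace} holds uniformly in $N$, and Lemma~\ref{shift} holds up to an error that vanishes as $N\to\infty$ for each $\delta$. Hence $(\bar\bu^N,v^N)$ is relatively compact in $L^2$. The test pairs in Lemma~\ref{onescale} have $C^3$ norm $\lesssim2^{Ck}$, so that lemma holds uniformly for $k\le N$. It gives $\|\Pi_kh^N_x\|_{L^1L^2}\lesssim2^{-k/4}$. Thus $h_x^N\to h_x$ in $L^2L^2$. By Lemma~\ref{thick}, $F^N$ and $\bd^N$ also converge strongly.

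Finally, $1_{\Omega^N}\nabla\bu^N\rightharpoonup1_\Omega\nabla\bu$ and $\partial_y\bar\bu^N\rightharpoonup\partial_y\bar\bu$ in $L^2$. The second limit preserves the boundary conditions. We pass to the limit in \eqref{WF} for trigonometric polynomials $\zeta$, and then for all test pairs by density. Along a subsequence the energies converge at $t=0$ and at a.e.\ time, which gives \eqref{EI}.
\end{proof}

\section{The Stokes problem below a steep graph}\label{sec:stokes}
In this section $g$ is a trigonometric polynomial with $m/2\le g\le M+1$ and $\|g'\|_\infty\le\Lambda$, where $\Lambda\ge2$. We write $\Omega_g=\{0<y<g\}$, $\Gamma_g=\{y=g\}$ and $\bN=(-g',1)$. Functions on $\Gamma_g$ are regarded as functions of $x$, and $\|\cdot\|_\Gamma$ is their $L^2(dx)$ norm. Implicit constants do not depend on $\Lambda$, and $\Lambda^C$ denotes a power with an absolute exponent.

The change of variable $y\mapsto y/g$ shows that the trace, extension and Ladyzhenskaya inequalities hold in $\Omega_g$ with constants $\lesssim\Lambda^C$. So does the bound for a right inverse of the divergence. Indeed, $\Omega_g$ is a chain of $O(\Lambda)$ overlapping pieces, each star-shaped with respect to a ball of radius $\simeq\Lambda^{-1}$; see \cite[Section III.3]{Galdi}.

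For $0<r\le\min\{1,m/(10\Lambda)\}$ we measure the flatness of $g$ below the scale $r$ by
$$\vartheta=\sum_j\min\{1,(r2^j)^{1/2}\}\,2^{j/2}\|\Pi_jg'\| .$$
We assume that $\vartheta$ is smaller than a suitable absolute constant. Bernstein's inequality and Plancherel's theorem give
\begin{equation}\label{flat}
\sup_{|x-x_0|\le r}|g'(x)-g'(x_0)|\lesssim\vartheta,\qquad
\iint_{|x-x_0|<r}\frac{|g'(x_0)-a(x,x_0)|^2}{|x-x_0|^2}\,dx\,dx_0\lesssim\vartheta^2,
\end{equation}
where $a(x,x_0)=\int_0^1g'(x_0+s(x-x_0))\,ds$ is the slope of the chord.

\begin{lemma}\label{traction}
Let $V$ be smooth with mean zero. Let $(\bW,p)$ solve the steady Stokes equations in $\Omega_g$, with $\bW=V\be_2$ on $\Gamma_g$, $W_2=\partial_yW_1=0$ on $y=0$, and $\int_{\Omega_g}p=0$. Then the traction $\bt=(\bN\cdot\nabla)\bW-p\bN$ satisfies
\begin{align*}
\|\bt\|_\Gamma+\|\nabla\bW\|_\Gamma&\lesssim\|V'\|+\Lambda^Cr^{-1/2}\|V\|_{H^{1/2}},\\
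\big\|t_2-2|\partial_x|V\big\|_\Gamma&\lesssim\vartheta\|V'\|+\Lambda^Cr^{-1/2}\|V\|_{H^{1/2}}.
\end{align*}
\end{lemma}
\begin{proof}
The variational estimate gives $K:=\|\nabla\bW\|+\|p\|\lesssim\Lambda^C\|V\|_{H^{1/2}}$. Let $z=x+iy$, $\omega=\partial_xW_2-\partial_yW_1$, and
$$f_1=p-i\omega,\qquad f_2=\partial_z(W_1-iW_2).$$
The Stokes equations imply that $f_1$ is holomorphic, and
$$\partial_{\bar z}(W_1-iW_2)=\tfrac14(f_1-\bar f_1),\qquad\partial_{\bar z}f_2=\tfrac14f_1' .$$
On $\Gamma_g$ put $z'=1+ig'$ and $\varphi=f_1z'$. Differentiating the boundary condition gives $(1+g'^2)\partial_yW_1=V'-\omega$. From this,
\begin{equation}\label{tphi}
\bt=(V'+{\rm Im}\,\varphi,\,-{\rm Re}\,\varphi),\qquad|\nabla\bW|\lesssim|V'|+|\varphi|,\qquad4f_2z'+f_1\overline{z'}=\bar\varphi-4iV' .
\end{equation}

Fix $z_0=x_0+ig(x_0)$, and let $z_0'=1+ig'(x_0)$, $\beta=(\bar z-\bar z_0)/(z-z_0)$ and $\beta_0=\overline{z_0'}/z_0'$. The two forms
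$$\alpha_1=\frac{z_0'f_1\,dz}{z-z_0},\qquad\alpha_2=z_0'\Big(\frac{(4f_2+\beta_0f_1)\,dz}{z-z_0}+f_1\,d\beta\Big)$$
are closed in $\Omega_g$. Write $\varphi_1=\varphi$ and $\varphi_2=\bar\varphi-4iV'$. On $\Gamma_g$, by \eqref{tphi},
$$\alpha_1=\frac{z_0'\varphi_1}{z-z_0}\,dx,\qquad\alpha_2=\frac{z_0'\big(\varphi_2-(\beta-\beta_0)\varphi\big)}{z-z_0}\,dx .$$
The integral of $\alpha_j$ over a small counterclockwise half-circle about $z_0$ tends to $i\pi\varphi_j(x_0)$. The term $f_1\,d\beta$ does not contribute, since $\beta\to\beta_0$ at both ends. On $\Gamma_g$ we have $z-z_0=(1+ia)(x-x_0)$, and hence
\begin{equation}\label{kernel}
\Big|\frac{z_0'}{z-z_0}-\frac1{x-x_0}\Big|+\Big|\frac{z_0'(\beta-\beta_0)}{z-z_0}\Big|\le3\,\frac{|g'(x_0)-a|}{|x-x_0|}.
\end{equation}
This bound does not involve $\Lambda$. By \eqref{flat}, both kernels have Hilbert-Schmidt norm $\lesssim\vartheta$ on $\{|x-x_0|<r\}$.

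Let $\chi\in C_c^\infty(-1,1)$ be even and equal to $1$ on $[-\frac12,\frac12]$. Apply Stokes' theorem to $\chi(\frac{x-x_0}r)\chi(\frac{y-g(x_0)}{2\Lambda r})\alpha_j$. The area term is bounded by $C\Lambda r^{-2}$ times the integral of $|\nabla\bW|+|p|$ over a box of size $2r\times4\Lambda r$. Its $L^2(dx_0)$ norm is therefore $\lesssim\Lambda^{3/2}r^{-1/2}K$. We obtain
$$\Big\|i\pi\varphi_j(x_0)+{\rm p.v.}\!\int\chi\Big(\frac{x-x_0}r\Big)\frac{\varphi_j(x)}{x-x_0}\,dx\Big\|\lesssim e,$$
where $e=\vartheta(\|\varphi\|+\|V'\|)+\Lambda^Cr^{-1/2}\|V\|_{H^{1/2}}$.

The operator on the left has symbol $i\pi(1+{\rm sgn}\,\xi)+O((1+r|\xi|)^{-1})$. The remainder contributes at most $Cr^{-1/2}\|\varphi_j\|_{H^{-1/2}}$. This is $\lesssim e$. Indeed, extending $\zeta\in H^{1/2}$ so that it vanishes near $y=0$, we have $|\int\varphi\zeta\,dx|=2|\int_{\Omega_g}f_1\partial_{\bar z}\zeta|\lesssim\Lambda^CK\|\zeta\|_{H^{1/2}}$.

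Let $\Pi^+$ have symbol $\frac12(1+{\rm sgn}\,\xi)$. We have shown that
$$\|\Pi^+\varphi\|+\|\Pi^+(\bar\varphi-4iV')\|\lesssim e.$$
Thus $\|\varphi\|\lesssim\|V'\|+e$, and the term $\vartheta\|\varphi\|$ can be absorbed. Adding the two relations gives $\|\Pi^+({\rm Re}\,\varphi+2|\partial_x|V)\|\lesssim e$. The function in parentheses is real, so the lemma follows from \eqref{tphi}.
\end{proof}

\begin{lemma}\label{chart}
Suppose in addition that $g=\Pi_{\le k}g$ and $r\ge\Lambda^3\ell$, where $\ell=2^{-k}$.
\begin{enumerate}
\item For $w\in H^1(\Omega_g)$ we have $\|\Pi_{>k}w\|_\Gamma^2\lesssim\ell\|\nabla w\|^2$.
\item For each trigonometric polynomial $\zeta=\Pi_{>k}\zeta$ there is a divergence-free $H^1$ field $\bq$ that equals $\zeta\be_2$ above $\Gamma_g$ and vanishes at depths greater than $C\Lambda^2\ell$. In $\Omega_g$ it satisfies
$$\|\nabla\bq\|\lesssim\ell^{1/2}\|\zeta_x\|,\qquad\ell^{-1}\|\bq\|+\|\bq\|_\infty\lesssim\Lambda^C\ell^{1/2}\|\zeta_x\| .$$
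If $g$ and $\zeta$ depend on time and $\|g_t\|_\infty\le\Lambda$, then $\|\bq_t\|\lesssim\Lambda^C\ell^{1/2}(\|\zeta_t\|+\|\zeta_x\|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|g^{(i+1)}\|_\infty\lesssim\vartheta\ell^{-i}$ for $i=1,2$. Let $z(x)=x+ig(x)$, and consider
$$\cZ(x,\eta)=z(x)+i\eta z'(x),\qquad-\ell\le\eta\le0 .$$
Its differential is multiplication by $z'(x)$, up to an error $O(\vartheta)$, and $|\nabla^2\cZ|\lesssim\ell^{-1}$. Two points with the same image satisfy $|x-x'|\le2\Lambda\ell\le r$, so \eqref{flat} implies that $\cZ$ is injective. The height of $\cZ(x,\eta)$ above the graph is $\eta(1+g'(x)g'(x^*))$ for some $x^*$ with $|x^*-x|\le r$. Thus $\cZ$ parametrizes a one-sided neighborhood of $\Gamma_g$ in $\Omega_g$, of depth $\lesssim\Lambda^2\ell$. It changes Dirichlet integrals by at most an absolute factor. Item 1 now follows from the same inequality on the flat strip, applied to each Fourier mode.

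For item 2, let $B$ be the mean-zero primitive of $-\zeta$, and let $B^\eta=e^{\eta^2\partial_x^2}B$. With $\chi$ as in Lemma~\ref{traction}, define
$$\tilde\Phi=\Phi\circ\cZ=\chi(\eta/\ell)\big(B^\eta-\eta g'B^\eta_x\big).$$
Put $\Phi=B(x)$ above $\Gamma_g$ and $\Phi=0$ elsewhere. Since ${\rm Re}\,\cZ=x-\eta g'$, the two formulas agree to first order on $\Gamma_g$. Hence $\bq=\nabla^\perp\Phi\in H^1$. The chain rule gives
\begin{align*}
\|\nabla\bq\|^2&\lesssim\iint\frac{|\nabla^2\tilde\Phi|^2+\ell^{-2}|\nabla\tilde\Phi|^2}{|z'|^2}
\lesssim\sum_{j=0}^2\ell^{2j-4}\iint|\nabla^jB^\eta|^2+|\nabla^j(\eta B^\eta_x)|^2\\
&\lesssim\sum_{j=0}^2\sum_{|\xi|>1/\ell}\ell^{2j-4}|\xi|^{2j-1}|\hat B(\xi)|^2\lesssim\ell\|\zeta_x\|^2 .
\end{align*}
The factor $|z'|^{-2}$ cancels the factor $g'^2$ coming from $\tilde\Phi$. The same computation with one derivative less gives $\|\bq\|\lesssim\Lambda^C\ell^{1/2}\|\zeta\|$ and $\|\bq\|_\infty\lesssim\Lambda^C\sum|\hat\zeta(\xi)|$. These imply the stated bounds.

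Finally, $\bq_t\circ\cZ=\partial_t(\bq\circ\cZ)-\cZ_t\cdot(\nabla\bq)\circ\cZ$, and $|\cZ_t|+\ell|\nabla\cZ_t|\lesssim\Lambda$. The terms in which $\partial_t$ falls on $B$ are bounded like $\bq$, with $\zeta_t$ in place of $\zeta$. The others are $\lesssim\Lambda^C\|\zeta\|_{H^{1/2}}\lesssim\Lambda^C\ell^{1/2}\|\zeta_x\|$.
\end{proof}

\section{Approximate solutions}\label{sec:approx}
From now on the solution is a Leray-Hopf solution. We compare it, on a short time interval, with the solution of a linear problem.

The parameters are chosen in the following order: an absolute exponent $\nu\ge4$, a large $L\ge2$, a small $\varepsilon$, and a large $n$, in particular $n\ge L$. Implicit constants do not depend on $L$, $\varepsilon$, $n$ or $k$, and the exponents in $n^C$ do not depend on $\nu$.

Let $k\ge n$, $\lambda=2^k$, $\ell=2^{-k}$ and $r=r_n=n^\nu2^{-n}$. Let $I=[t_*,\bar t\,]\subset(0,T)$ have length $\tau\in[\frac34L\ell,L\ell]$, with $t_*\in\cT$. Write $a=a_k(t_*)$, $b=b_k(t_*)$, and
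\begin{gather*}
\vartheta=\sum_{j\le k}\min\{1,(r2^j)^{1/2}\}\rho_j(t_*),\\
Z=a+\frac bL+\Xi,\qquad\Xi=\frac{2^{n-k}}n+2^{-k/4}+L\int_IG .
\end{gather*}
Our hypothesis is
\begin{equation}\label{hyp}
\sum_{j\le k}\rho_j(t_*)\le2n,\qquad D(t_*)\le\lambda^{1/100},\qquad\vartheta\le\varepsilon,\qquad Z\le\varepsilon .
\end{equation}
Note that $b\le\vartheta^2$, and that any fixed power $n^C$ is at most $\lambda^{1/100}$ once $n$ is large.

\subsection{The structure sub-problem}
Let $H$ solve
$$H_{tt}-H_{xx}+2|\partial_x|H_t=0,\qquad(H,H_t)(t_*)=\Pi_{\le k}(h,v)(t_*),$$
and put $V=H_t$ and $\bX^\flat=(V,H_x)$. The energy of each Fourier mode is nonincreasing. So on $I$ we have $\|\Pi_j\bX^\flat\|\le\|\Pi_j\bX(t_*)\|$, and
\begin{equation}\label{Hbounds}
\begin{gathered}
\|\bX^\flat\|_\infty+\|V\|_{H^{1/2}}\lesssim n,\qquad\|\bX^\flat_x\|^2+\|\bX^\flat_t\|^2\lesssim\lambda b,\\
\|\bX^\flat_x\|_\infty\lesssim\lambda,\qquad\|V_t\|_{H^{-1}}\lesssim1 .
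\end{gathered}
\end{equation}
We lower the graph slightly, and set
$$g=H-\delta,\qquad\delta=\ell/L^2 .$$
At every time in $I$, Lemmas~\ref{traction} and \ref{chart} apply to $g$ with $\Lambda\simeq n$ and flatness at most $\vartheta$. At time $t_*$ we have $\|h-H\|_\infty\lesssim\ell a^{1/2}$, which is at most $\delta/4$ for small $\varepsilon$.

\subsection{The fluid sub-problem}
We first adapt $\bu(t_*)$ to $\Omega_g$. At time $t_*$ let $B=\Pi_{\le k}Q$, so that $-B'=V$, and define
$$\bU_*=\nabla^\perp\big[B+\chi_0((y-g)/\ell)(\psi-B)\big],$$
where $\chi_0=1$ on $(-\infty,-2]$ and $\chi_0=0$ on $[-1,\infty)$. In the layer $\{g-2\ell<y<h\}$, vertical integration and the bounds $\|\Pi_{>k}v\|\lesssim\ell^{1/2}$, $\|V_x\|\lesssim\ell^{-1/2}$ give
$$\|\nabla^j(\psi-B)\|\lesssim\ell^{2-j}(1+D(t_*)^{1/2}),\qquad j=0,1,2.$$
Therefore
\begin{equation}\label{Ustar}
\|\nabla\bU_*\|^2+\ell^{-2}\|\bu(t_*)-\bU_*\|^2\lesssim n^C(1+D(t_*)).
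\end{equation}
Let $(\bU,p)$ solve the unsteady Stokes equations in $\Omega_{g(t)}$, with $\bU(t_*)=\bU_*$, $\bU=V\be_2$ on $\Gamma_g$, and the symmetry condition on $y=0$. After reflection in $y=0$, this is a linear Dirichlet problem in a smoothly moving smooth domain. It has a solution in $H^1_tL^2\cap L^2_tH^2$; see \cite{IW}. Put
$$\bt=(\bN\cdot\nabla)\bU-p\bN,\qquad R=t_2-2|\partial_x|V .$$

\begin{lemma}\label{fluid}
There is $\cK=n^C(1+D(t_*))\le\lambda^{1/50}$ such that $\sup_I\|\bU\|_{H^1}^2+\int_I\|\bU_t\|^2\lesssim\cK$. If $\nu$ is large enough, $\varepsilon\le L^{-2}$, and the pressure is suitably normalized, then
\begin{equation}\label{residual}
\tau\int_I\big(\|R\|^2+G\big)+\delta\int_I\big(\|\bt\|^2+\|V_x\|^2\big)\lesssim\ell Z .
\end{equation}
\end{lemma}
\begin{proof}
Write $\bU=\bW+\bY$, where $\bW$ is the steady solution of Lemma~\ref{traction}. Then $\bY=0$ on $\Gamma_g$, $-\Delta\bY+\nabla p_Y=-\bU_t$, and $\|\nabla\bY\|\le\|\nabla\bU\|$.

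Multiply this equation by $y\bY_y+Y_1\be_1$. This field is divergence-free and tangential on the boundary, so the pressure drops out. On $\Gamma_g$ we have $(\bN\cdot\nabla)\bY\cdot\bY_y=|\nabla\bY|^2$. We obtain
\begin{equation}\label{rellich}
\|\nabla\bY\|_\Gamma^2\lesssim\|\nabla\bU\|\|\bU_t\|+\|\nabla\bU\|^2 .
\end{equation}
Normalize $p_Y$ to have mean zero on $\Gamma_g$. Given a mean-zero $\theta\in L^2(\T)$, let $\phi$ be harmonic, with $\bN\cdot\nabla\phi=\theta$ on $\Gamma_g$, $\phi_y=0$ on $y=0$, and mean zero on $\Gamma_g$. The multipliers $\phi$ and $y\phi_y$ give $\|\phi|_{\Gamma_g}\|_{H^1(\T)}\lesssim n^C\|\theta\|$. On $\Gamma_g$ we have $\bU_t\cdot\bN=V_t$, and the vorticity $\omega_Y$ vanishes on $y=0$. Hence
$$|\langle p_Y,\theta\rangle|=\Big|\int_{\Omega_g}(\Delta\bY-\bU_t)\cdot\nabla\phi\Big|\le|\langle\omega_Y,\partial_x(\phi|_{\Gamma_g})\rangle|+|\langle V_t,\phi|_{\Gamma_g}\rangle| .$$
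By \eqref{Hbounds} and \eqref{rellich}, the traction of $\bY$ satisfies
\begin{equation}\label{tY}
\|\bt_Y\|^2\lesssim n^C\big(1+\|\nabla\bU\|\|\bU_t\|+\|\nabla\bU\|^2\big).
\end{equation}
Multiplying the equation for $\bU$ by $\bU_t$ gives
$$\frac12\frac d{dt}\|\nabla\bU\|^2+\|\bU_t\|^2=\int_\T\bt\cdot(V_t\be_2-V\bU_y)+\frac12V|\nabla\bU|^2\,dx .$$
This identity is justified by approximating $\bU_*$ with more regular compatible data. By Lemma~\ref{traction}, \eqref{Hbounds}, \eqref{rellich} and \eqref{tY}, its right-hand side is at most $\frac12\|\bU_t\|^2+n^C(\lambda+\|\nabla\bU\|^2)$. Since $n^C\tau\le1$ and $\lambda\tau\le n$, Gronwall's lemma and \eqref{Ustar} prove the first assertion.

It follows that $\int_I\|\bt_Y\|^2\lesssim n^C\tau^{1/2}\cK\le L^{-1}\lambda^{-1/4}$. By Lemma~\ref{traction},
$$\|R\|^2\lesssim\vartheta^2\lambda b+n^C/r+\|\bt_Y\|^2,\qquad\|\bt\|^2\lesssim\lambda b+n^C/r+\|\bt_Y\|^2 .$$
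Thus $\lambda$ times the left-hand side of \eqref{residual} is
$$\lesssim(L^2\vartheta^2+L^{-1})\,b+L^2n^{C-\nu}2^{n-k}+\lambda^{-1/4}+L\int_IG .$$
We fix $\nu\ge C+3$, and this is $\lesssim Z$.
\end{proof}

\subsection{The comparison estimate}
\begin{proposition}\label{step}
For each $L$ there is $\varepsilon_0>0$ such that, if $\varepsilon\le\varepsilon_0$ and $n$ is large, then \eqref{hyp} implies
\begin{align}
\lambda\|\bX(t)-\bX^\flat(t)\|^2&\lesssim Z&&\text{for }t\in I\cap\cT,\label{C1}\\
\frac1\tau\int_Ia_k\,dt&\lesssim\frac ZL,\label{C2}\\
\int_{I'}D\,dt&\lesssim n^C(1+D(t_*))|I'|+\ell&&\text{for each interval }I'\subset I.\label{C3}
\end{align}
\end{proposition}
\begin{proof}
{\bf STEP 1. The relative energy.} Let $[t_*,t']\subset I$ be the largest interval on which $\|h-H\|_\infty\le\delta/2$. On it, $\delta/2\le h-g\le3\delta/2$. Extend $\bU$ by $V\be_2$ above $\Gamma_g$. Then $(\bU,V)$ is admissible in \eqref{WF}. Put $\bw=\bu-\bU$, and
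$$E_{rel}=\tfrac12\|\bw\|^2+\tfrac12\|\bX-\bX^\flat\|^2,\qquad\cE=\sup_{[t_*,t']\cap\cT}E_{rel}+\int_{t_*}^{t'}\|\nabla\bw\|^2 .$$
By \eqref{Ustar}, $E_{rel}(t_*)\lesssim\ell Z$. Subtract \eqref{WF} from \eqref{EIF}, and use the equation for $H$. By \eqref{gauss},
$$\frac d{dt}\frac12\int_\Omega|\bU|^2=\int_\Omega(\bU_t+\bu\cdot\nabla\bU)\cdot\bU.$$
We obtain, in integrated form,
\begin{equation}\label{REI}
\begin{split}
\frac{dE_{rel}}{dt}+\|\nabla\bw\|^2\le{}&-\int_\Omega\big(\bU_t\cdot\bw+\nabla\bU:\nabla\bw\big)+\big\langle2|\partial_x|V+F,\,v-V\big\rangle\\
&+\int_\Omega\big(Pw_1-(\bu\cdot\nabla\bU)\cdot\bw\big).
\end{split}
\end{equation}
The part of the first integral over $\Omega_g$ equals $\int_\T\bt\cdot\bw|_{\Gamma_g}\,dx$. Vertical integration gives
\begin{equation}\label{layer}
\|\bw-(v-V)\be_2\|_\Gamma\lesssim\delta^{1/2}\|\nabla\bw\| .
\end{equation}
The part over the layer $\{g<y<h\}$ is $\lesssim\delta^{1/2}(\|V_t\|\|\bw\|+\|V_x\|\|\nabla\bw\|)$, and $\delta^{1/2}\|V_t\|\lesssim1$. So all the terms on the right of \eqref{REI}, except the convective one, add up to
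$$\lesssim\big(\|R\|+G^{1/2}+1\big)E_{rel}^{1/2}+\delta^{1/2}\big(\|\bt\|+\|V_x\|\big)\|\nabla\bw\| .$$
In the layer, the convective integrand is $w_1V_xw_2$, and $w_1$ has $L^2$ norm $\lesssim\delta\|\nabla\bw\|$ there. In $\Omega_g$ we write $\bu=\bU+\bw$ and use Ladyzhenskaya's inequality. Altogether,
$$\int_{t_*}^{t'}\Big|\int_\Omega(\bu\cdot\nabla\bU)\cdot\bw\Big|\lesssim n^C\cK^{1/2}\tau^{1/2}\cE+n^C\cK\tau^{3/4}\cE^{1/2}.$$
For large $n$ the first term is absorbed. Young's inequality and \eqref{residual} now give
$$\cE\lesssim\ell Z+n^C\cK^2\tau^{3/2}\lesssim\ell Z .$$
Consequently $\|h-H\|\lesssim L\ell(\ell Z)^{1/2}$. Since $h-H$ has mean zero,
$$\|h-H\|_\infty^2\lesssim\|h-H\|\,\|h_x-H_x\|\lesssim L\ell^2Z .$$
If $\varepsilon_0$ is a small multiple of $L^{-5}$, then $\|h-H\|_\infty\le\delta/4$ on $[t_*,t']$. By continuity, $t'=\bar t$. This proves \eqref{C1}. It also proves \eqref{C3}, because $D\lesssim\cK+\|\nabla\bw\|^2$.

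\medskip
{\bf STEP 2. Damping of the velocity.} We have $\Pi_{>k}V=0$. Hence Lemma~\ref{chart} and \eqref{layer} give
\begin{equation}\label{vhigh}
\int_I\|\Pi_{>k}v\|^2\lesssim\ell\int_I\|\nabla\bw\|^2\lesssim\ell^2Z .
\end{equation}

\medskip
{\bf STEP 3. Damping of the slope.} Let $\zeta=\Pi_{\le N}\Pi_{>k}h$, and let $\bq$ be its extension from Lemma~\ref{chart}. By Step 1, $\|\zeta_t\|^2+\|\zeta_x\|^2\lesssim\ell Z\le\ell$. So on $\Omega(t)$,
$$\|\nabla\bq\|\lesssim\ell^{1/2}\|\zeta_x\|,\qquad\|\bq\|\lesssim n^C\ell^2,\qquad\|\bq\|_\infty+\|\bq_t\|\lesssim n^C\ell .$$
The equation for $\bU$, together with $\langle|\partial_x|V,\zeta\rangle=0$, gives
$$\int_\Omega\nabla\bu:\nabla\bq=\int_\Omega\nabla\bw:\nabla\bq+\langle R,\zeta\rangle+\int_\T(h-g)V_x\zeta_x-\int_{\Omega_g}\bU_t\cdot\bq .$$
Test \eqref{WF} with $(\bq,\zeta)$ between $t_*$ and a time of $\cT$ tending to $\bar t$. We use $\|\zeta\|\le\ell\|\zeta_x\|$, and $|\langle v,\zeta\rangle|\lesssim\ell\cE$ at the endpoints. After Young's inequality,
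\begin{equation}\label{hhigh}
\int_I\|\zeta_x\|^2\lesssim\int_I\|\Pi_{>k}v\|^2+\ell\cE+\ell^2\int_I(\|R\|^2+G)+\delta^2\int_I\|V_x\|^2+{\cal J}.
\end{equation}
By \eqref{conv}, the remaining terms are bounded by
$${\cal J}=\sup_{I\cap\cT}\int_\Omega|\bu||\bq|+\int_I\Big[\int_\Omega\big(|\bu||\bq_t|+|\bu||\nabla\bu||\bq|+|P||\bq|\big)+\int_{\Omega_g}|\bU_t||\bq|+|\langle v^2,\zeta\rangle|\Big].$$
The support of $\bq$ has depth $\lesssim n^2\ell$. Writing $\bu=\bw+\bU$, we see that the $L^2$ norm of $\bu$ on this support is $\lesssim n^C(\cK\ell)^{1/2}$. Also,
$$\int_ID^{1/2}\lesssim\tau\cK^{1/2},\qquad|\langle v^2,\zeta\rangle|\lesssim\|V\|_\infty^2\|\zeta\|+\|v-V\|^2\|\zeta\|_\infty\lesssim n^2\ell^{3/2}.$$
Each term in ${\cal J}$ is therefore $\lesssim n^C\cK\ell^{5/2}\le\ell^{9/4}\le\ell^2Z$. By \eqref{residual} and \eqref{vhigh}, the right-hand side of \eqref{hhigh} is $\lesssim\ell^2Z$, uniformly in $N$. Letting $N\to\infty$, we get $\int_I\|\Pi_{>k}\bX\|^2\lesssim\ell^2Z$. Since $\tau\ge\frac34L\ell$, this is \eqref{C2}.
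\end{proof}

\section{The iteration and the regularity of the interface}\label{sec:main}
\subsection{Passing to finer scales}
For $\bar t\in(0,T)$ let $J_k(\bar t)=(\bar t-L2^{-k},\,\bar t-\frac34L2^{-k})$. The sets ${\cal G}_n$ are those of Corollary~\ref{good}.

\begin{proposition}\label{iterate}
Let $0<\kappa\le1/4$. There are $L$, $\varepsilon$ and $n_0$ with the following property. Suppose that $n\ge n_0$, $\bar t>L2^{-n}$, the interval $J_n(\bar t)$ meets ${\cal G}_n$, and
\begin{equation}\label{morrey}
\int_{\bar t-\sigma}^{\bar t}G\le n\sigma^\kappa\qquad\text{for }0<\sigma\le L2^{-n}.
\end{equation}
If $\bar t\in\cT$, then for all $k$, and all $t\in\cT$ with $0<\bar t-t<2^{-n}$,
$$\rho_k(\bar t)\le C_n2^{-\kappa k/2},\qquad\|\bX(\bar t)-\bX(t)\|\le C_n|\bar t-t|^{1/2}.$$
The constant $C_n$ does not depend on $\bar t$.
\end{proposition}
\begin{proof}
We construct times $t_k\in J_k(\bar t)\cap\cT$, $k\ge n$, such that \eqref{hyp} holds on $I_k=[t_k,\bar t\,]$, and such that the corresponding value $Z_k$ of $Z$ satisfies
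\begin{equation}\label{decay}
Z_k\le\varepsilon^32^{-\kappa(k-n)}.
\end{equation}
By \eqref{morrey}, for large $n$ and all $k\ge n$,
$$\Xi_k\le\big(n^{-1}+2^{-n/4}+L^2n2^{-\kappa n}\big)2^{-\kappa(k-n)}\le\tfrac12\varepsilon^32^{-\kappa(k-n)}.$$
Take $t_n\in J_n(\bar t)\cap{\cal G}_n$. At this time $a_n$ and $b_n$ are at most $\Theta_n^2\le\varepsilon^4$, so the claim holds for $k=n$.

Suppose that $t_n,\dots,t_{k-1}$ have been chosen. The interval $J_k(\bar t)$ lies in every earlier $I_j$, and it fills at least one eighth of $I_{k-1}$. By \eqref{C2} and Chebyshev's inequality there is $t_k\in J_k(\bar t)\cap\cT$ with
$$a_k(t_k)\le2a_{k-1}(t_k)\lesssim Z_{k-1}/L,\qquad D(t_k)\lesssim|J_k|^{-1}\int_{J_k}D .$$
Applying \eqref{C1} on the earlier intervals, we find
\begin{equation}\label{rhos}
\begin{aligned}
\rho_{j+1}(t_k)^2&\le2a_j(t_k)\lesssim Z_j&&(n\le j<k),\\
\rho_j(t_k)&\le\rho_j(t_n)+C2^{(j-n)/2}Z_n^{1/2}&&(j\le n).
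\end{aligned}
\end{equation}
It follows that $\sum_{j\le k}\rho_j(t_k)\le n+C_\kappa\varepsilon^{3/2}$ and $\vartheta\le\varepsilon^2+C_\kappa\varepsilon^{3/2}$. Moreover,
$$b_k(t_k)\lesssim2^{n-k}\varepsilon^3+\sum_{n\le j<k}2^{j-k}Z_j\lesssim\varepsilon^32^{-\kappa(k-n)}.$$
Hence $Z_k\le(C/L+\frac12)\varepsilon^32^{-\kappa(k-n)}$, with $C$ independent of $L$. We fix $L\ge2C$, and then $\varepsilon$ small. This proves \eqref{decay} and all of \eqref{hyp} except the bound on $D$.

For that bound, apply \eqref{C3} on $I_j$ with $j=\max\{n,\lceil199k/200\rceil\}$. For large $n$ we have $j<k$, and
$$D(t_k)\lesssim n^C(1+D(t_j))+2^{k/200}.$$
Either $j=n$ and $D(t_j)\le n$, or $D(t_j)\le2^{j/100}\le2\cdot2^{k/100-k/20000}$. In both cases $D(t_k)\le2^{k/100}$, provided $n_0$ is large. The induction is complete.

The point $\bar t$ lies in every $I_k$. Thus $\rho_{k+1}(\bar t)^2\lesssim Z_k$ for $k\ge n$, and the lower frequencies are bounded by the energy. Given $t$, choose the largest $k$ with $t\in I_k$, so that $\bar t-t\simeq L2^{-k}$. By \eqref{C1} and \eqref{Hbounds}, $\|\bX(\bar t)-\bX(t)\|\lesssim L2^{-k/2}$.
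\end{proof}

\subsection{The main result}
\begin{theorem}\label{main}{\bf(Main Theorem)}
Let $P\in L^2_{loc}[0,\infty)$, and let $(\bu,h,\bd)$ be any Leray-Hopf solution of \eqref{NS}-\eqref{IC} on $[0,T_*)$.
\begin{enumerate}
\item For almost every $t\in(0,T_*)$,
$$h(t,\cdot)\in C^{1,1/8}(\T),\qquad h_t(t,\cdot)\in C^{0,1/8}(\T),$$
and $(h,h_t)(t)\in H^{1+s}\times H^s$ for every $s<5/8$.
\item Suppose in addition that $P\in L^q_{loc}[0,\infty)$ for some $q>2$, and that $\nabla\bd_0,\bd_1\in H^{s_0}(\Omega_S)$ for some $s_0>0$. Then there are $\alpha=\alpha(q,s_0)>0$ and a relatively closed set $\Sigma\subset(0,T_*)$ of Lebesgue measure zero such that
$$h\in C^{1,\alpha}_{loc}\big(((0,T_*)\setminus\Sigma)\times\T\big).$$
\end{enumerate}
Both statements also hold when the thick layer is absent ($F=0$), with no condition on $\bd$.
\end{theorem}
\begin{proof}
It suffices to work on $(0,T)$ for each $T<T_*$. Given $\kappa$, take $L$, $\varepsilon$ and $n_0$ from Proposition~\ref{iterate}, and set
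$$O_n=\{\bar t\in(L2^{-n},T):\ |J_n(\bar t)\cap{\cal G}_n|>0\}.$$
This set is open. The function $\bar t\mapsto|J_n(\bar t)\setminus{\cal G}_n|/|J_n(\bar t)|$ equals $1$ on $(L2^{-n},T)\setminus O_n$. Integrating it, we get
$$|(0,T)\setminus O_n|\le L2^{-n}+|(0,T)\setminus{\cal G}_n| .$$
By Corollary~\ref{good}, the union $\bigcup_{n\ge n_1}O_n$ has full measure for every $n_1$. So almost every time lies in infinitely many of the sets $O_n$.

For item 1, take $\kappa=1/4$. At almost every $\bar t$ the maximal function of $G$ is finite, so \eqref{morrey} holds for all large $n$. Proposition~\ref{iterate} gives $\rho_k(\bar t)\le C(\bar t)2^{-k/8}$. The H\"older and Sobolev bounds follow from \eqref{rho} and $\|\Pi_k\bX\|_\infty\lesssim\rho_k$.

For item 2, Corollary~\ref{Fq} shows that $G\in L^p(0,T)$ for some $p=p(q,s_0)>1$. Take $\kappa=\min\{1/4,1-1/p\}$. Then \eqref{morrey} holds at every $\bar t$, for all $n$ larger than some $n_1\ge n_0$. On $O_n\cap\cT$, the function $\bX$ is therefore bounded in $C^{0,\kappa/2}(\T)$. For nearby times $t,t'\in O_n\cap\cT$ and every $j$,
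$$\|\bX(t)-\bX(t')\|_\infty\le C_n\big(2^{j/2}|t-t'|^{1/2}+2^{-\kappa j/2}\big).$$
Optimizing in $j$ shows that $(h_t,h_x)$ has a locally $C^{0,\kappa/3}$ representative on $O_n\times\T$. We take $\alpha=\kappa/3$, and let $\Sigma$ be the complement of the union of these open sets over $n\ge n_1$ and $T<T_*$.

The thick layer entered the proof only through $F$, so the case $F=0$ is included.
\end{proof}

\section{Conclusions}
Theorems~\ref{exist} and \ref{main} show that the fluid-multi-layered-structure problem has solutions up to contact for all finite-energy data, and that the interface of each Leray-Hopf solution is more regular than the scaling threshold at almost every time. Neither item of Theorem~\ref{main} requires extra regularity of the fluid or of the thin layer at $t=0$. In particular, an initial interface with corners or cusps becomes a $C^{1,1/8}$ curve at almost all later times before contact.

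The mechanism is visible in Lemma~\ref{traction}. To leading order the fluid acts on the thin layer as the damping $2|\partial_x|h_t$, whatever the slope of the interface. The inertia and the tension of the layer exchange elastic and kinetic energy, and the fluid dissipates the kinetic part. Thus the thin layer, beyond improving the energy space as observed in \cite{MC}, is itself smoothed by the nonlinear evolution.

We have not shown that $\Sigma$ is empty, that Leray-Hopf solutions are unique, or that contact is impossible. The exponent $1/8$ is not claimed to be optimal. The proof uses periodicity in $x$, and it does not cover the corners at the inlet and outlet in \cite{MC}.

\end{document}
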